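\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\def\EE{\mathbb{E}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\one{\mathbf{1}}

\begin{document}

\title{The exact gain from preference intensities in anonymous voting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Azrieli, Jain and Kim showed that with three or more heterogeneous agents, an anonymous and incentive compatible mechanism that uses preference intensities can outperform every qualified majority rule. We determine by how much. If the agents favor the reform with probabilities $p_1\le\dots\le p_n$, the supremum of the welfare ratio is exactly $1/(p_2\cdots p_{n-1})$, so it is unbounded already with three agents. We also find the largest welfare that anonymity permits for given expected gains and losses. Finally, majority rules are suboptimal in all large replicas of any society whose members differ in their expected gains or losses, except for finitely many scalings of the losses. Such exceptions do occur.
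\end{abstract}

\section{Introduction}\label{sec:introduction}

A farmers' cooperative has to decide whether to build an irrigation canal. Everybody knows that the owner of the large orchard tends to have more at stake than her neighbors, but the bylaws require unsigned ballots and forbid payments. The cooperative can count votes for and against. It can also ask the members to write down what the canal is worth to them, provided that they have no reason to lie. How much better can the second kind of ballot do?

\citet{AJK}, henceforth AJK, prove that it does no better with two agents, and that for every $n\ge3$ there are value distributions under which it does strictly better. With three agents their example yields a welfare ratio close to two, and they report finding no larger one. They also ask what part of the welfare cost of anonymity is due to ignoring intensities.

We strengthen their existence theorem in three ways. First, we compute the largest possible ratio for every number of agents and every list of probabilities with which they favor the reform. Delete the smallest and the largest probability and multiply the rest: the ratio is the reciprocal of this product (Theorem \ref{theorem-ratio}). The formula contains both theorems of AJK, since it equals one exactly when $n=2$.

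Second, we fix the agents' expected gains and losses as well, and characterize what anonymous mechanisms can achieve. For suitable distributions, anonymity imposes only one linear inequality for each ordered pair of agents (Theorem \ref{theorem-reduced}). With four or more agents, it follows that whenever counting heads is worse than weighted voting, cardinal mechanisms close part of the gap in some environment with the same data. Often they can close nearly all of it.

Third, the gain does not depend on specially chosen distributions. Take any society whose members differ in their expected gains or losses, and replicate it. Apart from knife-edge cases, no majority rule is optimal once the replica is large (Theorem \ref{theorem-large}). We show that the knife-edge cases cannot be removed from this statement, and that the total gain stays bounded as the society grows if likelihood ratios are bounded.

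\section{Set up}\label{sec:model}

The model is that of AJK. Agents $N=\{1,\ldots,n\}$, $n\ge2$, choose between a reform and the status quo. Agent $i$ gets $0$ from the status quo and a privately known value $v_i$ from the reform. An \emph{environment} is a list of distributions $G_1,\ldots,G_n$ of independent values $\tilde v_1,\ldots,\tilde v_n$. They have finite means and a common support $V$ with $0\notin V$, and $p_i:=\Pr(\tilde v_i>0)\in(0,1)$. Put
$$q_i=1-p_i,\qquad U_i^+=\EE(\tilde v_i\mid \tilde v_i>0),\qquad U_i^-=\EE(|\tilde v_i|\mid \tilde v_i<0).$$
We call $w_i=U_i^++U_i^-$ the \emph{stake} of agent $i$, and $\theta=(p_i,U_i^+,U_i^-)_{i\in N}$ the \emph{summary} of the environment.

A social choice function (SCF) is a Borel map $f:V^n\to[0,1]$ giving the probability of the reform. Its welfare is $W(f)=\EE(f(\tilde v)\sum_i\tilde v_i)$. It is \emph{anonymous} if it is a symmetric function, and \emph{ordinal} if it depends only on the signs of the values. It is \emph{Bayesian incentive compatible} (BIC) if $v_i\EE f(v_i,\tilde v_{-i})\ge v_i\EE f(v_i',\tilde v_{-i})$ for all $i$ and all $v_i,v_i'\in V$. Dividing by $|v_i|$ gives the following known fact (AJK, Lemma 1; \citealp{ST}).

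\begin{lemma}\label{lemma-IC}
An SCF $f$ is BIC if and only if, for each $i$, $\EE f(v_i,\tilde v_{-i})$ equals a constant $c_i^+(f)$ for $v_i>0$ and a constant $c_i^-(f)\le c_i^+(f)$ for $v_i<0$.
\end{lemma}

We call $c(f)=(c_i^-(f),c_i^+(f))_{i\in N}$ the \emph{reduced form} of $f$, and $d_i=c_i^+-c_i^-$ the \emph{influence} of $i$. The welfare of a BIC SCF with reduced form $c$ is
\begin{equation}\label{eqn-welfare}
W_\theta(c)=\sum_{i}\left[p_iU_i^+c_i^+-q_iU_i^-c_i^-\right].
\end{equation}
Averaging $f$ conditionally on the profile of signs preserves its reduced form. Hence the set of reduced forms of BIC SCFs is a polytope $C(p)$ that depends only on $p$, and each of its points comes from an ordinal SCF, which need not be anonymous.

Let $K(v)$ be the number of positive coordinates of $v$. The \emph{qualified majority rule} with threshold $k$ is $f^{(k)}=\one_{\{K\ge k\}}$.

\section{Optimal mechanisms}

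The planner's problem is
\begin{equation}\tag{OPT}\label{eqn-opt}
W_A=\sup\{W(f): f\text{ is anonymous and BIC}\}.
\end{equation}
Let $W_O$ be the value when $f$ must also be ordinal. It equals $\max_{1\le k\le n}W(f^{(k)})$ and is positive (Lemma \ref{lemma-monotone}). Let $W_B=\max_{c\in C(p)}W_\theta(c)$ be the value without anonymity, which is attained by weighted majority with weights $w_i$ \citep{AK}. Thus $W_O\le W_A\le W_B$, and the two outer quantities depend only on $\theta$. No ordinal SCF solves (\ref{eqn-opt}) exactly when $W_A>W_O$.

\subsection{The gain from cardinal rules}

\begin{theorem}\label{theorem-ratio}
Fix $n\ge 2$ and $0<p_1\le\dots\le p_n<1$. Over all environments with these probabilities,
$$\sup\frac{W_A}{W_O}=\frac{1}{p_2p_3\cdots p_{n-1}},$$
where the empty product is $1$. The supremum is the same over environments with finite support.
\end{theorem}

With three agents the supremum is the reciprocal of the median probability, and can be arbitrarily large. In the examples of AJK every $p_i$ is $1/2$. Within that class the supremum is $2^{n-2}$, which explains their ratio of two.

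The proof is in Appendix \ref{subsec-proof1}. The upper bound holds for each type separately: one lottery over threshold rules gives every type of every agent at least $p_2\cdots p_{n-1}$ times her interim utility under the given mechanism. We sketch the lower bound for three agents with a common probability $p$.

\medskip
\underline{Step 1:} The ordinal benchmark.\\
Agent 3 either gains $1$ or suffers a huge loss, and the other stakes are negligible. The best anonymous ordinal rule is then unanimity, with welfare about $p^3$.

\medskip
\underline{Step 2:} Values as labels.\\
Suppose for a moment that the supports are disjoint, so that each report carries the label of the agent to whose support it belongs. If all three labels appear, adopt the reform with probability $p$ when the report labeled 3 is positive, and reject it otherwise. If only label 3 is missing, adopt it exactly when both reports with the repeated label are positive. In all other cases adopt it with probability $p^2$. Agents 1 and 2 face probability $p^2$ whatever they report. Agent 3 faces $p$ after any positive report and $0$ after any negative one. The rule is thus anonymous and BIC, with welfare about $p^2$.

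\medskip
\underline{Step 3:} Common support.\\
Give each agent a small probability of drawing the other labels. A small correction of the rule restores the incentive constraints, so the ratio approaches $1/p$.

\subsection{What anonymity rules out}

In Step 2 agent 3 cannot be made a dictator. When she imitates another agent, the mechanism cannot tell which of the two reports is hers, yet it must give her the same influence as before. The next theorem says that this is the only obstacle. Let $C_A(p)$ be the set of $c\in C(p)$ satisfying
\begin{equation}\label{eqn-pair}
p_jc_i^+-q_jc_i^-\le p_j^2\qquad\text{for all } i\ne j.
\end{equation}
For $n=2$, AJK (Lemma 2) show that these inequalities are necessary, and their argument extends to all $n$. The new part is the converse.

\begin{theorem}\label{theorem-reduced}
Fix $n\ge2$ and a summary $\theta$.
\begin{enumerate}
\item[(i)] In every environment with summary $\theta$, every anonymous BIC SCF has its reduced form in $C_A(p)$.
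\item[(ii)] For every $c\in C_A(p)$ and $\eta>0$ there are an environment with summary $\theta$ and $|V|=4n$, and an anonymous BIC SCF $f$ in it, such that $\|c(f)-c\|<\eta$.
\end{enumerate}
Consequently, over environments with summary $\theta$, $\ \sup W_A=\max_{c\in C_A(p)}W_\theta(c)$.
\end{theorem}

\begin{corollary}\label{corollary}
Let $n\ge4$. There is an environment with summary $\theta$ in which no ordinal SCF solves (\ref{eqn-opt}) if and only if $W_B>W_O$. The same holds for $n=3$ if $f^{(1)}$ or $f^{(3)}$ attains $W_O$.
\end{corollary}

Both are proved in Appendix \ref{subsec-proof2}.

\begin{remark}\label{remark-full}
We have $\sup W_A=W_B$ exactly when some optimal weighted majority rule satisfies (\ref{eqn-pair}). Since
$$p_jc_i^+-q_jc_i^-=p_jd_i+(p_j-q_j)c_i^-=q_jd_i+(p_j-q_j)c_i^+,$$
it suffices that $d_i\le\min\{p_j,q_j\}$ for all $i\neq j$. If the $p_i$ stay away from $0$ and $1$ and the ratios $w_i/w_j$ stay bounded, the Berry--Esseen theorem gives $d_i=O(n^{-1/2})$ under weighted majority. For such summaries and large $n$, anonymity can be almost costless.
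\end{remark}

\begin{remark}
The gain is unbounded in $n$ even without any asymmetry between the alternatives. If $p_i=1/2$ and $U_i^+=U_i^-$ for all $i$, then $W_\theta(c)=\frac14\sum_iw_id_i$, and (\ref{eqn-pair}) reads $d_i\le1/2$. Any one agent can attain this bound. Letting her stake dominate shows that the supremum of $W_A/W_O$ in this class is $2^{n-2}/\binom{n-1}{\lfloor (n-1)/2\rfloor}\sim\sqrt{\pi n/8}$. For $n=3$ this equals one, although $W_B>W_O$ when $w_1>w_2+w_3$. So the condition for $n=3$ in Corollary \ref{corollary} cannot be dropped.
\end{remark}

\subsection{Fixed distributions: Large societies}

So far we have chosen the distributions. Now let an environment $\Gamma$ be given, with finite or infinite support. Let $\Gamma(r,\lambda)$ be obtained by replacing each agent with $r$ independent copies and multiplying all negative values by $\lambda>0$. If all stakes are equal, the optimal weighted majority rule is anonymous and $W_A=W_O$. The converse almost holds.

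\begin{theorem}\label{theorem-large}
Let $\Gamma$ be any environment in which the pairs $(U_i^+,U_i^-)$ are not all equal. For all but finitely many $\lambda>0$ there is $r_0$ such that, for every $r\ge r_0$, no ordinal SCF solves (\ref{eqn-opt}) in $\Gamma(r,\lambda)$. If $\Gamma$ has only two distinct distributions, this conclusion holds for a given $\lambda$ if and only if their stakes $U_i^++\lambda U_i^-$ differ.
\end{theorem}

The proof is in Appendix \ref{subsec-proof3}. If majority rules remain optimal as $r$ grows, the Lagrange multipliers of the incentive constraints yield a rational function that vanishes on a certain real hypersurface. When the polynomial defining that hypersurface is irreducible, this forces all stakes to be equal.

One might expect unequal stakes to suffice for any number of distributions. This is false.

\begin{proposition}\label{prop-exception}
Let $\Gamma$ consist of three agents with the following distributions.
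\begin{center}
\begin{tabular}{c||c|c|c||c}
$V$ & $-2$ & $1$ & $3$ & stake\\ \hline
$G_1$ & $1/3$ & $4/9$ & $2/9$ & $11/3$\\
$G_2$ & $1/3$ & $2/9$ & $4/9$ & $13/3$\\
$G_3$ & $3/5$ & $1/5$ & $1/5$ & $4$
\end{tabular}
\end{center}
For every odd $r$, simple majority solves (\ref{eqn-opt}) in $\Gamma(r,1)$.
\end{proposition}

The gain in Theorem \ref{theorem-large} is small when values reveal little about identities.

\begin{proposition}\label{prop-overlap}
Suppose that for some $\delta\in(0,1)$ we have $G_i\ge\delta G_j$, as measures, for all $i,j$. Then, whatever the number of agents,
$$W_A-W_O\le\delta^{-3/2}\left(\max_iw_i-\min_iw_i\right).$$
If in addition $\sum_i\EE\tilde v_i=0$ and the stakes are not all equal, then $W_B-W_O$ is of order $\sqrt r$ in the $r$-fold replica.
\end{proposition}

The two propositions are proved in Appendices \ref{subsec-proof4} and \ref{subsec-proof5}.

\section{Remarks and related literature}

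The closest work is AJK. Besides the model and the argument for (\ref{eqn-pair}), we take from them the method of designing a rule for disjoint supports and then perturbing it (their Lemmas 5 and 6). Welfare-maximizing binary voting rules are studied by \citet{ST} in symmetric environments and by \citet{AK} without the anonymity constraint. \citet{LM} characterize reduced forms of symmetric ordinal rules under exchangeable priors.

\citet{Azrieli} studies the welfare cost of treating voters symmetrically in an ordinal setting. AJK ask how much of it cardinal rules can recover. Theorem \ref{theorem-reduced} gives the largest recoverable amount for each summary, and by Remark \ref{remark-full} this can be the whole cost. In the replicas of Proposition \ref{prop-overlap}, in contrast, the recovered share tends to zero. The answer therefore depends on how well values identify their holders.

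That symmetric mechanisms can discriminate is known from \citet{DP} for auctions and from \citet{AJ} in general. In the latter paper agents attach names to their messages in an indirect mechanism. Our labels play a similar role, but they have to be carried by truthfully reported values. Because the support is common, each agent must be willing to use every label, and this leads to (\ref{eqn-pair}).

Theorems \ref{theorem-ratio} and \ref{theorem-reduced} are exact. Theorem \ref{theorem-large} gives no explicit bound on $r_0$, and we have not classified its exceptions when there are three or more distributions.

\begin{thebibliography}{9}

\bibitem[Azrieli(2018)]{Azrieli}
Y.~Azrieli. The price of `one person, one vote'. \emph{Social Choice and Welfare}, 50, 2018.

\bibitem[Azrieli and Jain(2018)]{AJ}
Y.~Azrieli and R.~Jain. Symmetric mechanism design. \emph{Journal of Mathematical Economics}, 74, 2018.

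\bibitem[Azrieli, Jain and Kim(2025)]{AJK}
Y.~Azrieli, R.~Jain and S.~Kim. Anonymous voting in a heterogeneous society. arXiv:2508.08055, 2025.

\bibitem[Azrieli and Kim(2014)]{AK}
Y.~Azrieli and S.~Kim. Pareto efficiency and weighted majority rules. \emph{International Economic Review}, 55, 2014.

\bibitem[Bodin(2008)]{Bodin}
A.~Bodin. Reducibility of rational functions in several variables. \emph{Israel Journal of Mathematics}, 164, 2008. arXiv:math/0510434.

\bibitem[Deb and Pai(2017)]{DP}
R.~Deb and M.~M. Pai. Discrimination via symmetric auctions. \emph{American Economic Journal: Microeconomics}, 9, 2017.

\bibitem[Lang and Mishra(2022)]{LM}
X.~Lang and D.~Mishra. Symmetric reduced form voting. arXiv:2207.09253, 2022.

\bibitem[Schmitz and Tr\"oger(2012)]{ST}
P.~W. Schmitz and T.~Tr\"oger. The (sub-)optimality of the majority rule. \emph{Games and Economic Behavior}, 74, 2012.

\end{thebibliography}

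\appendix

\section{Proofs}

\subsection{Proof of Theorem \ref{theorem-ratio}}\label{subsec-proof1}

Define
$$D_j=\{(c^-,c^+): 0\le c^-\le c^+\le1,\ p_jc^+-q_jc^-\le p_j^2\}.$$
This is the quadrilateral with vertices $(0,0)$, $(0,p_j)$, $(p_j,1)$ and $(1,1)$.

\begin{lemma}\label{lemma-pair}
If $f$ is anonymous and BIC, then $(c_i^-(f),c_i^+(f))\in D_j$ for all $i\ne j$.
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{lemma-pair}:}\\
Let $h(x,y)=\EE f(x,y,\tilde v_{-ij})$, a symmetric function, and let $X,Y$ be independent with distribution $G_j$. Lemma \ref{lemma-IC} for agent $i$ gives $\EE[h(X,Y)\one_{\{X>0\}}]=p_jc_i^+$ and, by symmetry, $\EE[h(X,Y)\one_{\{Y<0\}}]=q_jc_i^-$. Subtracting,
$$p_jc_i^+-q_jc_i^-=\EE\left[h(X,Y)\left(\one_{\{X>0,Y>0\}}-\one_{\{X<0,Y<0\}}\right)\right]\le p_j^2.$$
\hfill\qed

\begin{lemma}\label{lemma-monotone}
The function $\beta_i(k)=\Pr(\tilde v_i>0\mid K=k)$ is nondecreasing, and $W_O=\max_{1\le k\le n}W(f^{(k)})>0$.
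\end{lemma}

\noindent\textbf{Proof of Lemma \ref{lemma-monotone}:}\\
Let $a_k$ be the coefficient of $z^k$ in $\prod_{j\ne i}(q_j+p_jz)$. This polynomial has only real roots, so $(a_k)$ is log-concave by Newton's inequalities. Hence $\beta_i(k)/(1-\beta_i(k))=p_ia_{k-1}/(q_ia_k)$ is nondecreasing for $1\le k\le n-1$. Also $\beta_i(0)=0$ and $\beta_i(n)=1$. It follows that $\EE(\sum_i\tilde v_i\mid K=k)=\sum_i(w_i\beta_i(k)-U_i^-)$ is nondecreasing, negative at $0$ and positive at $n$. So some $f^{(k)}$ with $1\le k\le n$ is best among all functions of $K$. It is BIC and has positive welfare.
\hfill\qed

\bigskip
\noindent\emph{Upper bound.} Put $\gamma=p_2\cdots p_{n-1}$ and let $f$ be anonymous and BIC. Choose $k\in\{0,\ldots,n\}$ and an SCF $g$ that equals $0$ on $\{K<k\}$, is constant on $\{K=k\}$, equals $1$ on $\{K>k\}$, and has $\EE g=\gamma\,\EE f$. This $g$ is anonymous, ordinal and BIC. We claim that
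\begin{equation}\label{eqn-dominate}
c_i^+(g)\ge\gamma c_i^+(f)\quad\text{and}\quad c_i^-(g)\le\gamma c_i^-(f)\qquad\text{for every } i.
\end{equation}
By (\ref{eqn-welfare}) this gives $W_O\ge W(g)\ge\gamma W(f)$, as required.

Fix $i$. Let $j=1$ if $i\ne1$ and $j=2$ otherwise, and put $\gamma_i=\prod_{l\ne i,j}p_l$. Since $p_ip_j\le p_1p_n$, we have $\gamma_i\ge\gamma$. Let $E_i$ be the set of pairs $(c_i^-(\psi),c_i^+(\psi))$ of interim probabilities, where $\psi$ ranges over all $[0,1]$-valued functions of $K$. This set is convex and contains the diagonal of the unit square. The rule $f^{(n)}$ gives the point $(0,\gamma_ip_j)$. The rule $f^{(n-1)}$ gives a point $(\gamma_ip_j,b)$ with $b\ge\gamma_i$, and mixing this with a point of the diagonal gives $(\gamma_ip_j,\gamma_i)$. Thus $E_i$ contains all vertices of $\gamma_iD_j$, and so it contains $\gamma D_j$. By Lemma \ref{lemma-pair}, some $\psi$ satisfies $c_i^\pm(\psi)=\gamma c_i^\pm(f)$. In particular $\EE\psi=\EE g$.

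As in the Neyman--Pearson lemma, $(g-\psi)(\beta_i(K)-\beta_i(k))\ge0$ pointwise, by Lemma \ref{lemma-monotone}. Taking expectations gives $p_ic_i^+(g)\ge p_ic_i^+(\psi)$. Since $g$ and $\psi$ have the same mean, also $c_i^-(g)\le c_i^-(\psi)$. This proves (\ref{eqn-dominate}).

\bigskip
\noindent\emph{Lower bound.} Let $c$ be the reduced form of $p_1\one_{\{v_n>0\}}$. Then $(c_n^-,c_n^+)=(0,p_1)$, and $c_i^-=c_i^+$ for $i<n$. These pairs lie in every $D_j$, so $c\in C_A(p)$. Take $U_n^+=1$, $U_n^-=M$, and $U_i^\pm=1/M$ for $i<n$. As $M\to\infty$,
$$W_\theta(c)\to p_1p_n,\qquad W(f^{(n)})\to p_1\cdots p_n,\qquad W(f^{(k)})\to-\infty\quad(k<n),$$
the last because $c_n^-(f^{(k)})>0$. Thus $W_\theta(c)/W_O\to1/\gamma$. By Theorem \ref{theorem-reduced}(ii), proved next, anonymous BIC SCFs in finite environments with summary $\theta$ achieve welfare arbitrarily close to $W_\theta(c)$.
\hfill\qed

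\subsection{Proofs of Theorem \ref{theorem-reduced} and Corollary \ref{corollary}}\label{subsec-proof2}

Part (i) is Lemma \ref{lemma-pair}. For part (ii), fix $c\in C_A(p)$ and a function $\phi:\{-,+\}^n\to[0,1]$ with reduced form $c$.

Define $\Gamma^\epsilon$ as follows. Agent $i$ draws a sign $s$, which is $+$ with probability $p_i$. Independently she draws a label, which is $i$ with probability $1-\epsilon$ and uniform on $N$ otherwise. Given label $j$ and sign $s$, her value has sign $s$ and absolute value $x_j^s+\xi_j^s$ or $x_j^s-\xi_j^s$ with equal probabilities, where
$$x_j^s=\frac{1}{1-\epsilon}\Big(U_j^s-\frac{\epsilon}{n}\sum_lU_l^s\Big).$$
For small $\epsilon$ these numbers are positive, and we choose $\xi_j^s\in(0,x_j^s)$ so that all $4n$ values are distinct. Since $(1-\epsilon)x_i^s+\frac\epsilon n\sum_jx_j^s=U_i^s$, for small $\epsilon>0$ this is an environment with common support and summary $\theta$.

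Each value determines its label and sign. We use only rules that depend on these, so all rules are functions on the fixed finite set $(N\times\{-,+\})^n$. For such a function $h$, let $I_i^\epsilon(h;j,s)$ be its expectation in $\Gamma^\epsilon$ when $i$ reports $(j,s)$ and the others are truthful. This is linear in $h$ and continuous in $\epsilon$, including at $\epsilon=0$.

\begin{lemma}\label{lemma-labels}
There is an anonymous $f_0$ with values in $[0,1]$ such that $I_i^0(f_0;j,s)=c_i^s$ for all $i,j,s$.
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{lemma-labels}:}\\
For $i\ne j$ there is $h_{ij}:\{0,1,2\}\to[0,1]$ with
$$p_jh_{ij}(1)+q_jh_{ij}(0)=c_i^-,\qquad p_jh_{ij}(2)+q_jh_{ij}(1)=c_i^+.$$
Indeed, the indicators of $\emptyset$, $\{2\}$, $\{1,2\}$ and $\{0,1,2\}$ give the four vertices of $D_j$, and $(c_i^-,c_i^+)\in D_j$.

If every label appears once, let $f_0=\phi(s_1,\ldots,s_n)$, where $s_l$ is the sign attached to label $l$. If label $i$ is missing, label $j$ appears twice, and every other label appears once, let $f_0=h_{ij}(m)$, where $m$ is the number of positive reports labeled $j$. Otherwise let $f_0=0$. This function is anonymous. In $\Gamma^0$ truthful agents use their own labels. So the first case applies when $i$ reports label $i$, and the second when she reports $j\ne i$. Both give her $c_i^s$.
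\hfill\qed

\begin{lemma}\label{lemma-perturb}
Let $T^\epsilon h\in\RR^{2n(n-1)}$ have coordinates $I_i^\epsilon(h;j,s)-I_i^\epsilon(h;i,s)$, for $i\ne j$ and $s\in\{-,+\}$. If $h$ is anonymous and $T^0h=0$, then for small $\epsilon$ there are anonymous real-valued $h_\epsilon$ with $T^\epsilon h_\epsilon=0$ and $h_\epsilon\to h$ as $\epsilon\to0$.
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{lemma-perturb}:}\\
Let $e_{ijs}$ be the indicator of the profiles in which label $i$ is missing, $(j,s)$ appears twice, and every other label appears once. The only nonzero coordinate of $T^0e_{ijs}$ is $(i,j,s)$, where it equals $p_j$ or $q_j$. So the restriction of $T^0$ to the span $L$ of these indicators is invertible. By continuity, $T^\epsilon|_L$ has a uniformly bounded inverse for small $\epsilon$. Take $h_\epsilon=h-(T^\epsilon|_L)^{-1}T^\epsilon h$.
\hfill\qed

\bigskip
Apply Lemma \ref{lemma-perturb} to $h=(1-\alpha)f_0+\alpha(\frac14+\frac12f^{(n)})$ with $\alpha\in(0,1)$. This function has values in $(0,1)$ and gives every agent strictly positive influence in $\Gamma^0$. Both properties persist for $h_\epsilon$ in $\Gamma^\epsilon$ when $\epsilon$ is small. By Lemma \ref{lemma-IC}, $h_\epsilon$ is then an anonymous BIC SCF. Its reduced form is within $\eta$ of $c$ if first $\alpha$ and then $\epsilon$ are chosen small. The formula for $\sup W_A$ follows from (\ref{eqn-welfare}).
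\hfill\qed

\bigskip
\noindent\textbf{Proof of Corollary \ref{corollary}:}\\
Necessity follows from $W_A\le W_B$. Conversely, let $f^{(k)}$ attain $W_O<W_B$. If $K'$ counts the positive values of agents other than $i$ and $j$, then
$$p_jc_i^+(f^{(k)})-q_jc_i^-(f^{(k)})=p_j^2\Pr(K'\ge k-2)-q_j^2\Pr(K'\ge k).$$
This equals $p_j^2$ only if $n-1\le k\le2$. So all inequalities (\ref{eqn-pair}) are strict if $n\ge4$, or if $n=3$ and $k\ne2$. A small step from $c(f^{(k)})$ towards a maximizer of $W_\theta$ on $C(p)$ then stays in $C_A(p)$ and raises welfare. Now apply Theorem \ref{theorem-reduced}.
\hfill\qed

\subsection{Proof of Theorem \ref{theorem-large}}\label{subsec-proof3}

Index the distinct distributions of $\Gamma$ by $t=1,\ldots,T$. Let $\alpha_t$ be the share of agents in group $t$, that is, with distribution $G_t$. Given a finite Borel partition $\mathcal P$ of $V$ into positive and negative cells, define linear forms in variables $y=(y_a)_{a\in\mathcal P}$ by
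$$A_t=\sum_{a\text{ positive}}G_t(a)y_a,\qquad B_t=\sum_{a\text{ negative}}G_t(a)y_a,\qquad g_t=A_t+B_t.$$
Write $s\sim t$ if $A_s$ is proportional to $A_t$ and $B_s$ is proportional to $B_t$. Two of the groups have different conditional means, hence different conditional distributions. We can therefore fix $\mathcal P$ so that the $g_t$ are distinct and not all groups are equivalent under $\sim$. The $g_t$ are pairwise nonproportional, as their coefficients sum to one. When negative values are rescaled we rescale the cells with them, so these forms do not depend on $\lambda$. Put
$$H=\sum_t\alpha_t\frac{A_t}{g_t},\qquad Q_\kappa=(H-\kappa)\prod_tg_t.$$
The polynomial $Q_\kappa$ is homogeneous of degree $T$. Since $g_t$ does not divide $A_t$, the fraction $H=Q_0/\prod_tg_t$ is in lowest terms.

\begin{lemma}\label{lemma-irreducible}
$Q_\kappa$ is irreducible over $\CC$ for all but finitely many $\kappa\in(0,1)$. If $T=2$, it is irreducible for all $\kappa\in(0,1)$.
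\end{lemma}

\noindent\textbf{Proof of Lemma \ref{lemma-irreducible}:}\\
We use the following form of the Bertini--Krull theorem \citep[Theorem 2.2]{Bodin}. If $P,P'$ are coprime complex polynomials in at least two variables and $P-\kappa P'$ is reducible for infinitely many $\kappa$, then $P/P'=\varphi(P_1/P_2)$ for some coprime polynomials $P_1,P_2$ and some univariate rational function $\varphi$ of degree $e\ge2$.

Suppose that $H$ has such a representation. Since $H$ is constant on lines through the origin and $\varphi$ has finite fibers, so is $P_1/P_2$. Hence $P_1,P_2$ are homogeneous of the same positive degree. Write $\varphi$ as a ratio of two binary forms of degree $e$ without a common factor, and split both into linear factors. Nonproportional linear combinations of $P_1,P_2$ are coprime. So the reduced denominator $\prod_tg_t$ of $H$ is a product of $e$ such combinations, which are pairwise nonproportional because $\prod_tg_t$ is squarefree. This partitions $\{1,\ldots,T\}$ into $e\ge2$ nonempty blocks.

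Let $I,J$ be two different blocks. After a M\"obius change of the variable of $\varphi$, we may assume that $P_1=\prod_{u\in I}g_u$ and $P_2=\prod_{u\in J}g_u$, and that $\varphi$ has simple poles at $0$ and $\infty$. Take $s\in I$ and $t\in J$. Multiplying $H=\varphi(P_1/P_2)$ by $g_s$ and restricting to the hyperplane $\{g_s=0\}$ gives
$$\alpha_sA_s\prod_{u\in I\setminus\{s\}}g_u=b\prod_{u\in J}g_u\qquad\text{on }\{g_s=0\},$$
where $b\ne0$ is the residue of $\varphi$ at $0$. Let $L=\operatorname{span}(g_s,g_t)$, and let $m_I,m_J$ be the numbers of indices $u$ in $I$ and in $J$ with $g_u\in L$. Counting the factors on each side that are proportional to $g_t$ on this hyperplane gives
$$\one_{\{A_s\in L\}}+m_I-1=m_J.$$
Symmetrically, $\one_{\{A_t\in L\}}+m_J-1=m_I$. Adding the two equations shows that $A_s,A_t\in L$. Thus $\operatorname{span}(A_s,B_s)=L=\operatorname{span}(A_t,B_t)$. Since the $A$'s and $B$'s use disjoint variables, $s\sim t$. This holds whenever $s,t$ are in different blocks, so all groups are equivalent, a contradiction.

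Now let $T=2$. Exchanging the $A$'s with the $B$'s and $\kappa$ with $1-\kappa$ only changes the sign of $Q_\kappa$, so assume that $A_1,A_2$ are linearly independent. Using $\alpha_1+\alpha_2=1$, we get $(1-\kappa)Q_\kappa=X_1X_2-\alpha_1\alpha_2B_1B_2$, where
$$X_1=(1-\kappa)A_1+(\alpha_2-\kappa)B_1,\qquad X_2=(1-\kappa)A_2+(\alpha_1-\kappa)B_2.$$
The forms $X_1,X_2$ and the variables of the negative cells are linearly independent. So this quadratic form has rank at least three, and it is not a product of two linear forms.
\hfill\qed

\bigskip
Let $y(z)$ equal $z>0$ on positive cells and $1$ on negative cells. Then $H(y(z))$ increases strictly from $0$ to $1$. For $\kappa\in(0,1)$ let $z_\kappa$ solve $H(y(z))=\kappa$. Let $\lambda(\kappa)$ be the unique $\lambda$ for which
$$\omega_\lambda(z):=\sum_t\alpha_t\frac{zp_tU_t^+-\lambda q_tU_t^-}{zp_t+q_t}$$
vanishes at $z_\kappa$.

\begin{lemma}\label{lemma-limit}
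Suppose that the stakes $w_t^\lambda=U_t^++\lambda U_t^-$ are not all equal, and that an ordinal SCF solves (\ref{eqn-opt}) in $\Gamma(r,\lambda)$ for infinitely many $r$. Then $\lambda=\lambda(\kappa)$ for some $\kappa\in(0,1)$ such that $Q_\kappa$ is reducible.
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{lemma-limit}:}\\
For each such $r$, some $f^{(k_r)}$ with $1\le k_r\le rn$ is optimal, by Lemma \ref{lemma-monotone}. Pass to a subsequence along which $k_r/(rn)\to\kappa\in[0,1]$.

\medskip
\underline{Step 1:} Multipliers.\\
Consider anonymous functions $h$ that depend only on the cells of the reports. Let $I_t(h,a)$ be the expectation of $h$ when one agent of group $t$ reports cell $a$ and the others are truthful. Let $\nu_t(a)$ be the integral of her value over $a$. Welfare per agent is $\sum_t\alpha_t\sum_a\nu_t(a)I_t(h,a)$. Maximizing it subject to $0\le h\le 1$ and the conditions of Lemma \ref{lemma-IC} is a finite linear program. The rule $f^{(k_r)}$ solves this program and satisfies $c_i^-<c_i^+$ for all $i$.

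By linear programming duality, there are vectors $\mu_t^r\in\RR^{\mathcal P}$ with two properties. First, $\mu_t^r-\nu_t$ sums to zero over the positive cells and over the negative cells. Second, $f^{(k_r)}$ maximizes
$$\Lambda_r(h)=\sum_t\alpha_t\sum_a\mu_t^r(a)I_t(h,a)$$
over all anonymous $h$ with values in $[0,1]$. Therefore, for every anonymous $h\ge0$,
\begin{equation}\label{eqn-sign}
\Lambda_r(h\one_{\{K\ge k_r\}})\ge0\ge\Lambda_r(h\one_{\{K<k_r\}}).
\end{equation}

\medskip
\underline{Step 2:} Tilting the distributions.\\
For $y$ with positive coordinates, let $h_y(a_1,\ldots,a_{rn})=\prod_iy_{a_i}/g_{t(i)}(y)$, where $t(i)$ is the group of $i$. This function is anonymous. It is also the density of a product measure under which $K/(rn)$ has mean $H(y)$. By the law of large numbers,
\begin{equation}\label{eqn-tilt}
\begin{aligned}
I_t(h_y\one_{\{K\ge k_r\}},a)&\to y_a/g_t(y)&&\text{if }H(y)>\kappa,\\
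I_t(h_y\one_{\{K<k_r\}},a)&\to y_a/g_t(y)&&\text{if }H(y)<\kappa.
\end{aligned}
\end{equation}
For $y=y(z)$ the left-hand sides depend only on the sign of $a$, so we may replace $\mu_t^r$ by $\nu_t$ in (\ref{eqn-sign}). In the limit, $\omega_\lambda(z)\ge0$ if $H(y(z))>\kappa$, and $\omega_\lambda(z)\le0$ if $H(y(z))<\kappa$. Since $\omega_\lambda$ is continuous, negative near $0$ and positive for large $z$, we conclude that $\kappa\in(0,1)$ and $\lambda=\lambda(\kappa)$.

\medskip
\underline{Step 3:} Limit of the multipliers.\\
Identify vectors in $\RR^{\mathcal P}$ with linear forms in $y$, and define
$$\ell_t(\mu)=\frac1{p_t}\sum_{a\text{ positive}}\mu(a)-\frac1{q_t}\sum_{a\text{ negative}}\mu(a).$$
Then $\ell_t(\mu_t^r)=w_t^\lambda$, $\ell_t(g_t)=0$ and $\ell_t(A_t)=1$. Adding $\gamma_tg_t$ to $\mu_t^r$, where $\sum_t\alpha_t\gamma_t=0$, changes neither $\Lambda_r$ nor $\ell_t(\mu_t^r)$. We use this to make the total mass $\sum_a\mu_t^r(a)$ independent of $t$.

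The norm of $\mu^r=(\mu_t^r)_t$ is bounded away from zero because $w_t^\lambda>0$. Along a further subsequence, $\mu^r/\|\mu^r\|\to\mu\ne0$ and $1/\|\mu^r\|\to\tau\in[0,\infty)$. The $\mu_t$ have equal total masses, and $\ell_t(\mu_t)=\tau w_t^\lambda$. Put $F=\sum_t\alpha_t\mu_t/g_t$. Dividing (\ref{eqn-sign}) by $\|\mu^r\|$ and using (\ref{eqn-tilt}), we find that on the positive orthant $F\ge0$ where $H>\kappa$, and $F\le0$ where $H<\kappa$.

\medskip
\underline{Step 4:} Reducibility.\\
On the positive orthant, the derivative of $H$ under a common scaling of the positive-cell variables is $\sum_t\alpha_tA_tB_t/g_t^2>0$. So $\{H=\kappa\}$ is a nonempty smooth real hypersurface there, and $F$ vanishes on it by continuity.

Suppose that $Q_\kappa$ is irreducible. The common zeros of coprime polynomials have codimension at least two, so $Q_\kappa$ divides $F\prod_tg_t$. Comparing degrees gives $F=\beta(H-\kappa)$ for a constant $\beta$. That is,
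$$\sum_t\alpha_t\frac{\mu_t-\beta A_t+\beta\kappa g_t}{g_t}=0.$$
As the $g_t$ are pairwise nonproportional, each numerator equals $\gamma_tg_t$ for a constant $\gamma_t$, and $\sum_t\alpha_t\gamma_t=0$. Applying $\ell_t$ gives $\tau w_t^\lambda=\beta$ for all $t$. The stakes are not all equal, so $\tau=\beta=0$ and $\mu_t=\gamma_tg_t$. Equal total masses make all $\gamma_t$ equal, hence zero. This contradicts $\mu\ne0$.
\hfill\qed

\bigskip
The stakes $w_t^\lambda$ are all equal for at most one $\lambda$. By Lemmas \ref{lemma-irreducible} and \ref{lemma-limit}, every other $\lambda$ for which the conclusion of the theorem fails belongs to the finite set $\{\lambda(\kappa): \kappa\in(0,1),\ Q_\kappa\text{ reducible}\}$. This set is empty when $T=2$. Conversely, if the stakes are equal, the expected sum of values given the signs depends only on $K$, so $W_O=W_B$ for every $r$.
\hfill\qed

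\subsection{Proof of Proposition \ref{prop-exception}}\label{subsec-proof4}

Define functions on $V$ by $\psi_1=-\one_{\{v>0\}}$, $\psi_2=\one_{\{v>0\}}$ and $\psi_3=\frac12\one_{\{v=1\}}-\frac12\one_{\{v=3\}}$. Under $G_t$, the function $2\operatorname{sgn}(v)+\frac13\psi_t(v)$ has the same conditional mean as $v$ given either sign. Let $J=K-3r/2$. Let $Z$ be the conditional expectation of $\sum_i\psi_{t(i)}(\tilde v_i)$ given the multiset of values, where $t(i)$ is the group of $i$. By Lemma \ref{lemma-IC}, every anonymous BIC $f$ satisfies
$$W(f)=\EE\left[f\cdot\left(4J+\tfrac13Z\right)\right].$$
We show that $|Z|\le|J|+1$. For odd $r$ we have $|J|\ge1/2$, so $4J+Z/3$ then has the sign of $J$, and simple majority is optimal.

Attach variables $z,y_1,y_3$ to the values $-2,1,3$, and put $u=y_1+y_3+z$ and $x=(y_1-y_3)/3$. Up to positive constants, the generating functions of the three distributions are
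$$g_1=u+x,\qquad g_2=u-x,\qquad g_3=u+2z.$$
Multisets of values correspond to monomials of degree $3r$. On each multiset, $Z$ is the ratio of the corresponding coefficients of
$$P=r\Pi\left(\frac z{g_1}-\frac z{g_2}+\frac{3x}{2g_3}\right)\qquad\text{and}\qquad \Pi=(g_1g_2g_3)^r.$$
The operator $\Delta=y_1\partial_{y_1}+y_3\partial_{y_3}-3r/2$ multiplies each monomial by its value of $J$. Direct differentiation gives
$$\Delta\Pi=r\Pi u\left(\frac3{2g_3}-\frac{2z}{g_1g_2}\right),\qquad\text{so}\qquad P=\frac xu\,\Delta\Pi.$$
Since $g_1g_2+x^2=u^2$, we have
$$\Pi=u^2\Psi+(-x^2)^rg_3^r,\qquad\text{where}\quad\Psi=g_3^r\sum_{j=0}^{r-1}(g_1g_2)^{r-1-j}(-x^2)^j.$$
Substituting this and using the product rule,
\begin{equation}\label{eqn-P}
P=\Delta(xu\Psi)-xz\Psi+\tfrac{3r}2\,x(-x^2)^rg_3^{r-1}.
\end{equation}

Write $X\preceq Y$ if the absolute value of each coefficient of $X$ is at most the corresponding coefficient of $Y$. This relation is preserved by sums and products. We have $x\preceq g_1/2$, $x\preceq g_2/2$, $x\preceq g_3/3$ and $z\preceq g_2$. Hence $xz\preceq g_1g_2/2$, and $xu\preceq g_1g_2/2$ because $u=(g_1+g_2)/2$. Summing a geometric series gives $\Psi\preceq\frac43\Pi/(g_1g_2)$. Applying these bounds to the three terms of (\ref{eqn-P}),
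$$|Z|\le\tfrac23|J|+\tfrac23+\tfrac r2\,4^{-r}\le|J|+1.$$
\hfill\qed

\subsection{Proof of Proposition \ref{prop-overlap}}\label{subsec-proof5}

Put $\sigma_i^2=p_iq_i$ and fix an agent $j$ with the largest $\sigma_j$. Let $f$ be anonymous and BIC. We first show that, for $i\ne j$,
\begin{equation}\label{eqn-influence}
|d_i-d_j|\le\frac1{(n-1)\delta^{3/2}\sigma_j}.
\end{equation}
Let $a(v)=(\one_{\{v>0\}}-p_j)/\sigma_j^2$ and $b=dG_i/dG_j-1$. Both have mean zero under $G_j$, and their $L^2(G_j)$ norms satisfy $\|a\|=1/\sigma_j$ and $\|b\|\le\delta^{-1/2}$. Let $X_1,X_2$ be independent draws from $G_j$. By Lemma \ref{lemma-IC} and anonymity,
$$d_i=\EE[f(X_1,X_2,\tilde v_{-ij})a(X_1)],\qquad d_j=\EE[f(X_1,X_2,\tilde v_{-ij})a(X_1)(1+b(X_2))].$$
So $d_j-d_i=\EE[f\,a(X_1)b(X_2)]$.

Each of the other $n-2$ values can be generated by drawing from $G_j$ with probability $\delta$ and from a residual distribution otherwise. Condition on the set of agents who draw from $G_j$, say $m-2$ of them, and on the residual draws. Then $f$ is a symmetric function of independent draws $X_1,\ldots,X_m$ from $G_j$. The sum $Y=\sum_{k\ne l}a(X_k)b(X_l)$ has mean zero, and terms with different unordered pairs of indices are uncorrelated. This gives the usual bound for a degenerate $U$-statistic, $\EE Y^2\le2m(m-1)\|a\|^2\|b\|^2$. Conditionally, therefore,
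$$\left|\EE[f\,a(X_1)b(X_2)]\right|=\frac{|\EE[(f-\frac12)Y]|}{m(m-1)}\le\frac{\|a\|\|b\|}{m-1}.$$
Since $m-2$ is binomial with parameters $n-2$ and $\delta$, we have $\EE\frac1{m-1}\le\frac1{(n-1)\delta}$. This proves (\ref{eqn-influence}).

Next, (\ref{eqn-welfare}) can be written as $W(f)=\EE f\sum_i\EE\tilde v_i+\sum_i\sigma_i^2w_id_i$. Let $\bar w=\sum_i\sigma_i^2w_i/\sum_i\sigma_i^2$, and define
$$W'(f)=\EE f\sum_i\EE\tilde v_i+\bar w\sum_i\sigma_i^2d_i=\EE\Big[f\cdot\Big(\sum_i\EE\tilde v_i+\bar w(K-\EE K)\Big)\Big].$$
By (\ref{eqn-influence}) and $\sigma_i\le\sigma_j\le1/2$,
$$|W(f)-W'(f)|=\Big|\sum_{i\ne j}\sigma_i^2(w_i-\bar w)(d_i-d_j)\Big|\le\frac{\max_iw_i-\min_iw_i}{2\delta^{3/2}}.$$
The functional $W'$ is maximized by a threshold rule in $K$, possibly constant, which is anonymous, ordinal and BIC. Applying the last inequality to $f$ and to that rule proves the first claim.

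For the second claim, suppose that $\sum_i\EE\tilde v_i=0$. In the $r$-fold replica, $W_B$ is the expected positive part of $\sum_iw_i(\one_{\{\tilde v_i>0\}}-p_i)$. By the last inequality, $W_O$ is within a constant of the expected positive part of $\bar w(K-\EE K)$. The central limit theorem gives
$$\lim_{r\to\infty}\frac{W_B-W_O}{\sqrt r}=\frac1{\sqrt{2\pi}}\left(\Big(\sum_{i}\sigma_i^2w_i^2\Big)^{1/2}-\bar w\Big(\sum_{i}\sigma_i^2\Big)^{1/2}\right),$$
where these sums are over the original agents. By the Cauchy--Schwarz inequality, the limit is positive when the stakes are not all equal.
\hfill\qed

\end{document}
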